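# A Computer-Free Lower Bound on the Number of Pseudoline Arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $B_n$ of non-isomorphic simple arrangements of $n$ pseudolines is $2^{\Theta(n^2)}$, but the constant in the exponent is unknown. In 2024, Cortés Kühnast, Dallant, Felsner and Scheucher proved $\log_2 B_n\ge 0.2721\,n^2$ for large $n$, using twelve bundles of lines and an extensive computer enumeration.

We give a short, self-contained proof of their theorem. It uses four bundles, an averaging argument and a classical product formula, and it needs no computer. The constant improves to $0.3002$.

## 1 Introduction

Pseudoline arrangements retain the way in which lines cross while giving up straightness. They have been studied since Levi's work of 1926; see [FG] for a survey.

A *pseudoline* is a simple curve in $\mathbb R^2$ with both ends going to infinity. An *arrangement* is a finite family of pseudolines in which any two have exactly one common point and cross there. It is *simple* if no point lies on three pseudolines. As in [CDFS], one unbounded cell is marked as the *north-cell*, and an *isomorphism* is an orientation preserving homeomorphism of the plane that respects the pseudolines and the mark. Let $B_n$ be the number of isomorphism classes of simple arrangements of $n$ pseudolines. Let $c^-$ and $c^+$ be the lower and upper limits of $n^{-2}\log_2B_n$.

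The bound $c^-\ge\frac18$ of Goodman and Pollack [GP] dates from the 1980s. Knuth [Kn] reached $\frac16$ in 1992, Felsner and Valtr [FV] reached $0.1887$ in 2011, and Dumitrescu and Mandal [DM] reached $0.2083$ in 2020. In the other direction, Dallant [Da] showed $c^+\le0.6496$.

In 2024, Cortés Kühnast, Dallant, Felsner and Scheucher [CDFS] proved that $B_n\ge2^{cn^2-O(n\log n)}$ with $c>0.2721$. Their proof distinguishes 19 types of regions and rests on about a week of CPU time. We prove the following stronger form of their theorem by hand.

**Theorem 1.** *We have $B_n\ge 2^{cn^2-O(n)}$ with $c=\frac{25}{12}-\frac98\log_23>0.3002$.*

## 2 Outline

The constructions in [Ma, FV, DM, CDFS] begin with *bundles* of parallel lines. They count perturbations in the regions where at least three bundles overlap. The crossings within each bundle are added recursively, away from all other bundles.

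We also begin with bundles, but no three of them overlap. We count the ways to distribute the crossings *within* each bundle among the lines of the other bundles. A grid formed by two bundles, which contributes nothing in those constructions, now serves both of its bundles. The only restriction is that no cell receives two crossings. There are two steps.

* In the first step (Section 3), each of four bundles independently selects a *pattern*. This is a wiring diagram whose crossings are attached to lines of the other bundles.
* In the second step (Section 4), each crossing is put just before or just after its line, a choice familiar from the constructions of Knuth [Kn] and Matoušek [Ma]. The conflicts between bundles form paths and cycles. They can therefore always be resolved, and on average in many ways.

Patterns are known objects. They are the duals of multitriangulations described by Pilaud and Pocchiola [PP], where their cyclic symmetry also appears. Their number is given by a formula of Proctor [Pr] and Fomin and Kirillov [FK2]; see also Jonsson [Jo]. We prove this formula in Section 5.

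## 3 Step 1: bundles, bricks, and patterns

Throughout, $m\ge2$ is even and $N=\binom m2$.

### 3.1 Patterns

We consider words in the letters $1,\dots,m-1$. The letter $j$ acts on lists of length $m$ by exchanging the entries in positions $j$ and $j+1$. A word is *reversing* if, applied to $(1,\dots,m)$, it exchanges every pair of entries exactly once. Equivalently, it has length $N$ and its product is the order-reversing permutation $w_0$. Let $\bar\alpha$ be the word $\alpha$ with each letter $j$ replaced by $m-j$. We use two standard facts.

* **(C)** Interchanging two neighbouring letters that differ by at least $2$ does not affect whether a word is reversing.
* **(R)** The word $\alpha\beta$ is reversing if and only if $\beta\bar\alpha$ is.

Fact (C) holds because such letters commute. For (R), note that $\bar\alpha=w_0\alpha w_0$ as permutations, so both $\alpha\beta=w_0$ and $\beta\bar\alpha=w_0$ are equivalent to $\beta=\alpha^{-1}w_0$.

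The *wall* is the set
$$W=\{(t,j):\ 1\le t\le 3m,\ \ 1\le j\le m-1,\ \ t\equiv j \pmod 2\}.$$
We call $(t,j)$ a *brick* in *layer* $t$. A set of bricks is read as a word by going through it in order of increasing $t$ and recording the letters $j$. By (C), the order within a layer is irrelevant. A *pattern* is a subset of $W$ whose word is reversing.

**Proposition 2.** *The number of patterns is*
$$M=\prod_{1\le i\le j\le m-1}\Bigl(1+\frac{2m}{i+j}\Bigr).$$

The proof is given in Section 5. Apart from their number, we only need to know that patterns are spread evenly over the layers.

**Lemma 3.** *The probability that a uniformly random pattern contains the brick $(t,j)$ is a number $p_j$ independent of $t$, and $\sum_jp_j=\frac{m-1}3$.*

*Proof.* Map $(t,j)$ to $(t-2,j)$ if $t\ge3$, and to $(t+3m-2,\,m-j)$ if $t\le2$. This is a bijection of $W$, and by (R) it permutes the patterns. The first claim follows. There are $3m/2$ bricks for each $j$, and every pattern has $N$ bricks. Hence $\frac{3m}2\sum_jp_j=N$. ∎

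### 3.2 Construction with 4 bundles

Take four lines, no two parallel and no three concurrent. Widen them to strips so thin that no point lies in three strips. In the $a$-th strip draw a bundle $\mathcal L_a$ of $m$ parallel lines, all oriented the same way and numbered $1,\dots,m$ across the strip. Let $\mathcal L$ be the family of all $4m$ lines. The region between lines $j$ and $j+1$ of a bundle is its *gap* $j$.

The $3m$ lines outside $\mathcal L_a$ do not meet each other in the $a$-th strip. Thus all lines of $\mathcal L_a$ cross them in the same order. Identify the brick $(t,j)$ with the edge of $\mathcal L$ in which the $t$-th of these lines traverses gap $j$. This gives four disjoint copies $W_1,\dots,W_4$ of the wall among the edges of $\mathcal L$. Along a gap only every second transversal edge is a brick, so the following holds.

* **(B)** A cell of $\mathcal L$ has at most one brick of $W_a$ on its boundary, and it has none unless it lies in a gap of $\mathcal L_a$.

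Step 1 consists of choosing a pattern $P_a\subseteq W_a$ for each $a$. There are $M^4$ choices.

## 4 Step 2: placing the crossings

Fix the four patterns and let $E=P_1\cup\dots\cup P_4$, so that $|E|=4N$. A *placement* assigns to each brick of $E$ one of its two incident cells, with no cell used twice.

A placement determines a family of curves as follows. Suppose that $e=(t,j)\in P_a$ is assigned to the cell $C$. On the boundary of $C$, close to $e$ but not touching it, remove a short piece from each of the lines $j$ and $j+1$ of $\mathcal L_a$. Reconnect the four loose ends crosswise by two segments through $C$. We call this a *switch*. We put the switches so close to their bricks that, along each line, the removed pieces are disjoint and appear in the order of their layers.

```
layer       1       2       3       4
line 3  ----+----\ /+-------+-------+----
            :     X #       :       #
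line 2  ----+----/ \+-------+\ /----+----
            #       :       # X     :
line 1  ----+-------+-------+/ \----+----
```
*Figure 1. Part of a bundle with its bricks (#). One switch lies before the brick $(2,2)$ and one lies after the brick $(3,1)$.*

As north-cell we always take the cell containing the far part of one fixed ray that is parallel to no bundle.

**Lemma 4.** *The resulting $4m$ curves form a simple arrangement of pseudolines. Its isomorphism class determines the four patterns and the placement.*

*Proof.* The curves of bundle $a$ pass the layers $1,\dots,3m$ in order and form the wiring diagram of the word of $P_a$. This word is reversing, so they are pseudolines and any two of them cross exactly once.

Now take two bundles $a\ne b$. Distinct switches lie in distinct cells. Hence curves of $a$ meet curves of $b$ only in the $m^2$ crossings of $\mathcal L_a$ with $\mathcal L_b$, and near these points nothing was changed. In particular, at all of them the curve of $a$ crosses the curve of $b$ in the same direction, say from left to right. A pseudoline separates the plane, so successive crossings of another curve with it alternate in direction. Each of the $m^2$ pairs of curves therefore crosses at most once. As there are $m^2$ crossings, each pair crosses exactly once. By construction, no point lies on three curves.

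Far from the origin the curves coincide with $\mathcal L$, and an isomorphism preserves the order of their ends, counted from the north-cell. Name each curve after the line on which it starts. The isomorphism class then tells us in which order each curve meets the others.

From this order we can retrace the curve in $\mathcal L$. Each crossing with another bundle takes it past the next layer. Each crossing within its own bundle takes it one line up if the other curve started on a higher line, and one line down otherwise. So we recover the cells containing the switches of each bundle. By (B), these cells determine the bricks assigned to them. ∎

Call a cell of $\mathcal L$ *contested* if it has two bricks of $E$ on its boundary.

**Lemma 5.** *If $d$ cells are contested, then there are at least $2^{4N-d}$ placements.*

*Proof.* Form a graph on the cells incident to $E$, in which each brick of $E$ joins its two cells. No cell lies in three strips, so by (B) all degrees are $1$ or $2$. The components are thus paths and cycles. The number of edges minus the number of vertices of degree $2$ is $1$ for a path and $0$ for a cycle. Hence exactly $4N-d$ components are paths.

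Orient each component in one of its two directions, and assign every edge to its head. Each such choice gives a different placement. ∎

**Proposition 6.** $B_{4m}\ge M^4\cdot2^{8N/3}$.

*Proof.* Choose the four patterns independently and uniformly at random. Only cells lying in gaps of two bundles can be contested. For each of the six pairs of bundles, gap $i$ of the first and gap $j$ of the second share exactly one cell. It has one brick of each of the two walls on its boundary, so it is contested with probability $p_ip_j$. By Lemma 3,
$$\mathbb E[d]=6\Bigl(\sum_jp_j\Bigr)^2=\frac23(m-1)^2\le\frac43N .$$
Lemmas 4 and 5 and Jensen's inequality give
$$B_{4m}\ \ge\ M^4\,\mathbb E\bigl[2^{4N-d}\bigr]\ \ge\ M^4\,2^{4N-\mathbb E[d]}\ \ge\ M^4\,2^{8N/3}.\qquad∎$$

*Proof of Theorem 1.* Let $m=2\lfloor n/8\rfloor$, so that $N=n^2/32-O(n)$. Every arrangement can be extended by a further pseudoline, so $B_n\ge B_{4m}$. Therefore
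$$\log_2B_n\ \ge\ 4\log_2M+\frac{n^2}{12}-O(n).\tag{1}$$

The product in Proposition 2 has $N$ factors, and the average of $i+j$ over them is $m$. Since $s\mapsto\log(1+2m/s)$ is convex, we get $M\ge3^N$. Now (1) yields the constant
$$\tfrac18\log_23+\tfrac1{12}>0.2814,$$
which already proves the theorem of [CDFS].

For the stated constant we compare the product with an integral, as in [MPP]. The function $\varphi(x,y)=\log_2\bigl(1+\frac2{x+y}\bigr)$ is positive, symmetric and decreasing in each variable, and $\int_0^1\varphi(0,y)\,dy$ is finite. Hence
$$\log_2M=\sum_{i\le j}\varphi\Bigl(\frac im,\frac jm\Bigr)\ \ge\ \frac{m^2}2\iint_{[1/m,1]^2}\varphi\ =\ \frac{m^2}2\iint_{[0,1]^2}\varphi\ -\ O(m).$$
With $G(s)=\frac12s^2\ln s$ and $G(0)=0$, the integral of $\ln(a+x+y)$ over $[0,1]^2$ is $G(a+2)-2G(a+1)+G(a)-\frac32$. Taking $a=2$ and $a=0$ gives $\iint_{[0,1]^2}\varphi=16-9\log_23$. So (1) yields $c=\frac18(16-9\log_23)+\frac1{12}$. ∎

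## 5 Counting all patterns

It remains to prove Proposition 2. We first reshape the wall and then count with a determinant. The tools are classical. Lemma 7 is due to Fomin and Stanley [FS] (see also [FK1]). Lemma 8 is a case of Wachs' determinantal formula for Schubert polynomials [Wa], stated in terms of subwords as in [BJS, FS]. The proofs below require none of this theory.

### 5.1 Reshaping the wall

For integers $f_1>f_2>\dots>f_{m-1}\ge1$, let $Q_f$ be the word made of $f_1$ consecutive *runs*, where the $k$-th run lists the letters $j$ with $f_j\ge k$ in increasing order. For example, $Q_{(4,3,1)}=123\;12\;12\;1$. Subwords are counted as sets of positions. We claim that

> $M$ is the number of reversing subwords of $Q_f$ for $f_j=2m-j$.

Let $U=\{(t,j)\in W:t<j\}$. If $(t',j')\in U$, then every brick $(t,j)$ with $t<t'$ and $|j-j'|\le1$ lies in $U$ as well. By (C) we may therefore read $U$ before the rest of the wall. By (R) we may then move $U$ to the end via $(t,j)\mapsto(t+3m,m-j)$. This turns the wall into the trapezoid
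$$\{(t,j):\ j\le t<4m-j,\ \ 1\le j\le m-1,\ \ t\equiv j\pmod 2\}.$$

Read the trapezoid along the diagonals $t-j=0,2,4,\dots$, each in order of increasing $j$. Bricks with $|j-j'|\le1$ keep their relative order, so (C) applies again. The letter $j$ occurs in exactly the first $2m-j$ diagonals, which proves the claim.

### 5.2 Counting subwords via a determinant

Consider the vector space whose basis consists of the orderings of $1,\dots,m$. Let $u_j$ be the linear operator, acting from the right, that exchanges the entries in positions $j,j+1$ if they are increasing and gives $0$ otherwise. Then
$$u_j^2=0,\qquad u_ju_{j+1}u_j=u_{j+1}u_ju_{j+1},\qquad u_iu_j=u_ju_i\quad(|i-j|\ge2).$$
Put $h_j(x)=1+xu_j$ and $A_i(x)=h_1(x)\cdots h_i(x)$, with $A_0(x)=1$. Note that $h_j(x)h_j(y)=h_j(x+y)$.

**Lemma 7.** $A_i(x)A_i(y)=A_i(y)A_i(x)$.

*Proof.* Let $i\ge1$ and $g_j(x,y)=h_{j+1}(x)h_j(y)$. Commuting distant factors gives
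$$A_i(x)A_i(y)=h_1(x)\,g_1(x,y)\cdots g_{i-1}(x,y)\,h_i(y).$$
Expanding both sides shows that $h_j(x-y)\,g_j(x,y)=g_j(y,x)\,h_{j+1}(x-y)$. Write $h_1(x)=h_1(y)h_1(x-y)$ and move the second factor to the right by this rule. It exchanges $x$ and $y$ in every $g_j$, and is finally absorbed in $h_i(x-y)h_i(y)=h_i(x)$. ∎

Give each letter in the $k$-th run of $Q_f$ the weight $x_k$. Let $Z_f$ be the sum, over all reversing subwords, of the product of the weights of their letters. If the runs have lengths $\ell_1,\ell_2,\dots$, then $Z_f$ is the coefficient of $(m,\dots,1)$ in
$$(1,\dots,m)\,A_{\ell_1}(x_1)A_{\ell_2}(x_2)\cdots.\tag{2}$$
Let $H_k=\prod_{s=1}^k(1-x_sz)^{-1}$, and write $[z^d]$ for the coefficient of $z^d$.

**Lemma 8.** $Z_f=\det\bigl([z^{2i-1}]\,z^{j-1}H_{f_i}\bigr)_{i,j=1}^{m-1}$.

Replacing the polynomials $z^{j-1}$ by another basis of the polynomials of degree at most $m-2$ amounts to column operations. It multiplies the determinant by the determinant of the change of basis. We use this twice.

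*Proof.* We use induction on $\sum_if_i$. The smallest case is $f_i=m-i$. Here $Q_f$ is itself reversing, so $Z_f=\prod_ix_{m-i}^{\,i}$. In the determinant, pass to the basis $z^{j-1}/H_{m-j-1}$, which is a unitriangular change. The entry $(i,j)$ becomes $[z^{2i-j}]\,H_{m-i}/H_{m-j-1}$. For $j<i$ the quotient is a polynomial of degree $i-j-1$, so the entry is $0$. For $j=i$ the entry is $x_{m-i}^{\,i}$. Thus the two sides agree.

Every other admissible sequence $f'$ arises from an admissible $f$ by raising one term $f_i=k$ to $k+1$. Define
$$\pi F=\frac{x_kF-x_{k+1}F^*}{x_k-x_{k+1}},$$
where $F^*$ is $F$ with $x_k$ and $x_{k+1}$ interchanged. We apply $\pi$ coefficientwise to power series and operators. It commutes with multiplication by anything symmetric in $x_k,x_{k+1}$, and it satisfies $\pi1=1$ and $\pi x_{k+1}=0$. We show that $\pi$ turns each side of the identity for $f$ into the corresponding side for $f'$.

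On the left, the variables $x_k,x_{k+1}$ enter (2) only through
$$A_i(x_k)A_{i-1}(x_{k+1})=A_i(x_k)A_i(x_{k+1})\cdot(1-x_{k+1}u_i).$$
By Lemma 7, $\pi$ maps this to $A_i(x_k)A_i(x_{k+1})$. Hence $\pi Z_f=Z_{f'}$.

On the right, all rows except row $i$ are symmetric in $x_k,x_{k+1}$. In row $i$, the operator $\pi$ maps $H_k=H_{k+1}\cdot(1-x_{k+1}z)$ to $H_{k+1}$. This gives the determinant for $f'$. ∎

*Proof of Proposition 2.* For an integer $r\ge0$, let $M(r)$ be the number of reversing subwords of $Q_f$ with $f_i=r+m-i$. Then $M(0)=1$, and $M(m)=M$ by Section 5.1.

Set all $x_k=1$ in Lemma 8 and pass to the basis $(1-z)^{j-1}$, which changes at most the sign. With $y_j=r+m-j$, the entry $(i,j)$ becomes
$$[z^{2i-1}](1-z)^{-(y_j-i+1)}=\binom{y_j+i-1}{2i-1}=\frac{y_j\,(y_j^2-1^2)\cdots(y_j^2-(i-1)^2)}{(2i-1)!}.$$
After taking the factor $y_j$ out of column $j$, row operations lead to the Vandermonde matrix in the $y_j^2$. Up to a factor independent of $r$, the number $M(r)$ therefore equals $\prod_jy_j\prod_{i<j}(y_i^2-y_j^2)$.

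The $y_j$ are the numbers $r+1,\dots,r+m-1$, and their differences do not depend on $r$. Normalising by $M(0)=1$, we obtain
$$M(r)=\prod_{1\le i\le j\le m-1}\frac{2r+i+j}{i+j}.$$
Setting $r=m$ completes the proof. ∎

## 6 Discussion

The number of bundles reflects a trade-off. More bundles give each crossing more room and reduce the share of contested cells. On the other hand, they reduce the share of crossings that lie within a bundle, and these are the only ones we move.

There are two evident losses in the argument. A path with $e$ edges has $e+1$ placements, of which Lemma 5 uses two. Moreover, a cell could hold several switches of the same bundle, while we allow only one. Exploiting either possibility seems to require more information about random patterns than Lemma 3 provides. It would be interesting to know how much of the gap to the upper bound can be closed in this way.
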